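# The full cohomology of the global extended Kottwitz gerbe, and the multiplicity pairing for all basic torsors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dillery classified the *basic* $G$-torsors on $\mathrm{Kott}_F\times_F\mathrm{Kal}_F$ over a global function field $F$, and attached a multiplicity pairing to those coming from $G_{\rm sc}$. We parametrize *all* $G$-torsors on this gerbe, over every global field. We show that the Newton and Kottwitz invariants usually do not separate non-basic classes, which corrects a theorem of Hamacher and Kim. We also prove Dillery's unramifiedness conjecture and construct the multiplicity pairing for every basic torsor. This includes all basic elements of Kottwitz's set $B(G)$, with no Hasse principle assumed.

## 1. Introduction

Let $F$ be a global field with absolute Galois group $\Gamma$, and let $G$ be a connected reductive $F$-group with centre $Z$. The gerbe $\mathcal E=\mathrm{Kott}_F\times_F\mathrm{Kal}_F$ has band $D=\mathbb D\times P$. A $G$-torsor $b$ on $\mathcal E$ has a *Newton point* $\nu_b=(\delta_b,\lambda_b)$, which is a $\Gamma$-stable conjugacy class of homomorphisms $D\to G$ over $F^s$. There are inclusions
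$$B_e(G)_{\rm bas}\subset B_e(G)\subset H^1(\mathcal E,G)_{\rm toral}\subset H^1(\mathcal E,G).$$
The first three sets are defined by the conditions that $\nu_b$ is central, that $\lambda_b$ is central, and that $\nu_b$ factors through a torus. Kottwitz's set $B(G)$ is the part where $\lambda_b$ is trivial.

### 1.1. Previously known results

- Kottwitz [Ko14] determined $B(G)_{\rm bas}$. Kaletha [Ka18] and Dillery [D25] determined the basic classes on $\mathrm{Kal}_F$ and used them to state the conjectural multiplicity formula.
- For function fields, Dillery [D26, Theorem 1.1] determined $B_e(G)_{\rm bas}$, following the local theory of Fargues [Far]. He defined the multiplicity pairing for torsors induced from $G_{\rm sc}$.
- For number fields, Kang [Kan] described the classes with *central* Newton point on any Galois gerbe, by abelianization and real localization.
- Kaletha and Taïbi [KT] defined the pairing for $b\in B(G)_{\rm bas}$ when $G$ has connected centre and satisfies the Hasse principle.
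- Non-basic rigid classes have been studied over local fields [DS, BMD]. Over global function fields, Hamacher and Kim [HK] showed that, for quasi-split $G$, every class in $B(G)$ comes from a torus. They also assert that a class is determined by its Newton and Kottwitz invariants. That assertion is false (Example 6.1).

Three problems are left open in [D26]: the study of the entire set $H^1(\mathcal E,G)$ (Remark 3.4), unramifiedness for general basic torsors (Conjecture 5.3), and a multiplicity formula based on $B(G)_{\rm bas}$ without the Hasse principle (§1.1). We address all three.

### 1.2. The linear algebra

Let $\dot V$ be the set of lifts $\dot v$ of the places $v$ of $F$ used to define $\mathrm{Kal}_F$, with decomposition groups $\Gamma_v$. Write $I,I_v$ for the augmentation ideals of $\Gamma,\Gamma_v$. Write $\mathrm{av},\mathrm{av}_v$ for averaging over these groups on rational representations. For $v\mid\infty$ put $N_v=\sum_{\sigma\in\Gamma_v}\sigma$.

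Let $Y\supset Q^\vee$ be the cocharacter and coroot lattices of a maximal torus. Let $\bar Y\subset Y_{\mathbb Q}$ be the subgroup on which all roots are integral. Put $L=Y/Q^\vee$ and $\bar L=\bar Y/Q^\vee$. Choose a finite Galois extension $K/F$ through which $\Gamma$ acts on $\bar L$, with set of places $V_K$. Let $[V_K]_0$ denote finitely supported families with sum zero, and set
$$A_e(G)=\frac{\{x\in\bar L[V_K]_0:\ x_u\in L\text{ for }u\notin\dot V,\ \ N_vx_{\dot v}\in L\text{ for }v\mid\infty\}}{I\cdot L[V_K]_0}.$$
This contains Kottwitz's group $A(G)=(L[V_K]_0)_\Gamma$. For function fields it is the finite-level form of Dillery's $\pi_1(G)^e_\Gamma$. Locally, put
$$A_e(G_{F_v})=\{x\in\bar L: N_vx\in L\text{ if }v\mid\infty\}/I_vL .$$
Define localization by $l_v(x)=\sum_{u\mid v}\sigma_u^{-1}x_u$, where $u=\sigma_u\dot v$ and $\sigma_{\dot v}=1$.

For a group $S$ of multiplicative type, put $S_{\mathbb Q}=X_*(S)\otimes\mathbb Q$ and $S^\vee=\mathrm{Hom}(X^*(S),\mathbb Q/\mathbb Z)$. Then $\bar L\otimes\mathbb Q=Z_{\mathbb Q}$ and $\bar L/L=Z^\vee$. Define $\mathbf n(x)=(\mathrm{av}_vx,\ x\bmod L)$ locally, and $\mathbf n(x)=(\mathbf n(l_vx))_v$ globally. The target $\bigoplus_v(Z_{\mathbb Q}\times Z^\vee)$ contains $\mathrm{Hom}_F(D,Z)$, by (R1) below.

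In §4 we construct Kottwitz maps $\kappa:B_e\to A_e$, locally and globally. For $\mu\in\mathrm{Hom}_F(D,Z)$ put
$$X(G,\mu)=\{(x,(b_v)_{v\mid\infty}):\ x\in A_e(G),\ \mathbf n(x)=\mu,\ b_v\in B_e(G_{F_v})_{\rm bas},\ \kappa(b_v)=l_v(x)\}.$$
For a function field this is just $\mathbf n^{-1}(\mu)$. It is then empty or a coset of $\ker\mathbf n=A(G)_{\rm tors}$.

### 1.3. New results

Twisting identifies $H^1(\mathcal E,G)$ with the same set for the quasi-split inner form, and shifts Newton points by a central homomorphism (§2). So it suffices to classify torsors for quasi-split groups.

Let $\mathcal N$ be the set of $F$-homomorphisms $\nu:D\to G$ that factor through a maximal $F$-torus. Put
$$H_\nu=Z_G(\nu),\qquad M_\nu=H_\nu^\circ,\qquad \Omega_\nu=(H_\nu/M_\nu)(F).$$
Call $\nu,\nu'\in\mathcal N$ *stably conjugate* if $\nu'=g\nu g^{-1}$ for some $g\in G(F^s)$ with $g^{-1}\sigma(g)\in M_\nu$ for all $\sigma\in\Gamma$. Section 5.2 describes the stable classes in terms of the root datum.

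**Theorem A.** *Let $G$ be quasi-split over any global field.*

1. *A choice of representatives $\nu$ for the stable classes in $\mathcal N$ gives a bijection*
$$H^1(\mathcal E,G)_{\rm toral}\;\cong\;\coprod_{\nu}X(M_\nu,\nu)/\Omega_\nu .$$
*The finite group $\Omega_\nu$ acts on the coordinate $x$ by affine maps.*
2. *This restricts to $B_e(G)\cong\coprod_\nu X(M_\nu,\nu)$, where $\nu$ runs over the geometric conjugacy classes in $\mathcal N$ with $\nu|_P$ central. If $G_{\rm der}$ is geometrically a product of groups $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$, then every class in $H^1(\mathcal E,G)$ is toral and every $\Omega_\nu$ is trivial.*
3. *Let $\nu$ be any $\Gamma$-stable conjugacy class of homomorphisms $D\to G$, toral or not, with centralizer $H$. There is an extension $\Delta_\nu$ of $\Gamma$ by the finite group $\pi_0(H)$ such that the classes with Newton point $\nu$ are in bijection with*
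$$\coprod_\tau X(M_\tau,\mu_\tau)/\Omega_\tau .$$
*Here $\tau$ runs over the $\pi_0(H)$-conjugacy classes of continuous splittings of $\Delta_\nu$. The group $M_\tau$ is a quasi-split form of $H^\circ$, the homomorphism $\mu_\tau:D\to M_\tau$ is central, and $\Omega_\tau\subset\pi_0(H)$ is the centralizer of $\tau$, again acting affinely.*

By [D26, Theorem 1.2], for split $G$ over a function field, part (2) lists all $\overline{\mathbb F}_q$-points of $\mathrm{Bun}^e_{G,F}$. The duality theorem of [D26] covers the semistable ones.

**Theorem B.** *Let $G$ be any connected reductive group over a global field.*

1. *The image of $B_e(G)\to\prod_vB_e(G_{F_v})$ consists of the families $(b_v)$ that are trivial almost everywhere and satisfy $\sum_v\kappa(b_v)=0$ in $\bar L/IL$.*
2. *Suppose that $Z$ is not a torus, or that the root system has a component not of type $A$. Then $B(G)$ contains infinitely many classes with the same Newton point, the same Kottwitz invariant, and the same localization at every place.*
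3. *For split $G$ over a function field, $(\nu,\kappa)$ is injective on $B_e(G)$ if and only if $Z$ is a torus and all components have type $A$.*

For the last theorem, let $G$ be quasi-split, let $b$ be any basic torsor, and let $G_b$ be its inner form. Let $Z^\circ$ be the maximal central torus of $G$.

We follow [D26, §5]. Let $\phi:\mathcal L_F\to{}^LG$ be a global parameter. For $g\in\widehat G$ centralizing $\phi$ modulo $Z(\widehat G)$, the formula $a_g(\sigma)=g^{-1}\phi(\sigma)g\phi(\sigma)^{-1}$ defines a cocycle in $Z(\widehat G)$. The images of those $g$ for which $a_g$ is locally trivial form a group $S_\phi^{\rm ad}\subset\widehat G_{\rm ad}$, and $\mathcal S_\phi=\pi_0(S^{\rm ad}_\phi)$. We use only one property of the conjectural group $\mathcal L_F$: locally trivial cocycles in $Z(\widehat G)$ factor through finite quotients of $\Gamma$. This is part of the standard formalism and holds for the Weil group [Ko84, §§10–12].

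Put $\widehat G^+=\widehat G_{\rm sc}\times\varprojlim_{z\mapsto z^n}Z(\widehat G)^\circ$. Its centre $\widehat Z^+$ has character group $\bar L$. Let $S_v^+\subset\widehat G^+$ be the preimage of the centralizer of $\phi_v$. Call a family $\rho=(\rho_v)$ of finite-dimensional representations of the groups $S_v^+$ *$b$-admissible* if:

- $\rho_v$ is trivial on $(S_v^+\cap\widehat G_{\rm sc})^\circ$;
- $S_v^+\cap\widehat Z^+$ acts by the character $\kappa(b_v)\in\bar L/I_vL$;
- $\rho_v$ is the trivial character for almost all $v$.

The local conjecture [D26, Conjecture 5.1] attaches such a family to each member of the global packet.

Represent $\kappa(b)$ by a family $(x_v)$ supported on $\dot V$ (Lemma 2.1). For $s\in S^{\rm ad}_\phi$, choose a lift $g\in\widehat G^+$ and elements $y_v\in\widehat Z^+$ with $gy_v\in S_v^+$. Define
$$\langle s,\rho\rangle_b=\prod_v x_v(y_v)^{-1}\,\mathrm{tr}\,\rho_v(gy_v).\tag{1}$$

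**Theorem C.**

1. *Fix integral models of $G$ and $G_b$ outside finitely many places. For almost all $v$, the torsor $b_v$ has a trivialization whose induced isomorphism $G_{F_v}\to G_{b,F_v}$ carries $G(O_v)$ onto $G_b(O_v)$. In particular, [D26, Conjecture 5.3] holds, granted the local correspondence needed to state it.*
2. *For every $b$-admissible $\rho$, the expression (1) is independent of $(x_v)$, $g$ and $(y_v)$. It is the character of a finite-dimensional representation of $\mathcal S_\phi$.*
3. *If $b$ is induced from $G_{\rm sc}$, then (1) is the pairing of [Ka18, D25, D26]. In general $b\cong b_{\rm sc}z$, with $b_{\rm sc}$ induced from $G_{\rm sc}$ and $z\in B_e(Z^\circ)$. For all basic $b$ and all $z\in B_e(Z^\circ)$,*
$$\langle s,(\rho_v\otimes\kappa(z_v))\rangle_{bz}=\langle s,\rho\rangle_b .$$

For $b\in B(G)_{\rm bas}$ we have $x_v\in L$, and (1) can be computed inside $\widehat G$. It therefore gives the pairing sought in [D26, §1.1]. Under the Hasse principle one may take all $y_v=1$, which gives the plain product of local pairings, as in [KT].

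Suppose that the local parametrizations change by $\rho_v\mapsto\rho_v\otimes\kappa(z_v)$ when $b_v$ is twisted by $z_v$. Then part (3) shows that every $b$ predicts the same multiplicities as the rigid formula. The multiplicity formula itself remains a conjecture. Our results concern its construction, as in [D26].

## 2. Conventions and recalled results

In §§2–4, $k$ is $F$ or $F_v$, and $\mathcal E$, $D$, $P$ refer to $k$. We write $D_v$, $P_v$ for the local bands when both occur. Torsors are right fpqc torsors. For smooth groups these are the étale torsors of [D26].

The band acts on a torsor $b$ through a homomorphism $\nu_b:D\to\underline{\rm Aut}(b)$. A local section $p$ of $b$ gives an isomorphism $i_p:\underline{\rm Aut}(b)\to G$, with $i_{pg}=g^{-1}i_pg$. The Newton point is the class of $i_p\nu_b$. An object over $\mathcal E$ descends to $k$ exactly when $D$ acts trivially on it. For $S$ of multiplicative type there is an exact sequence
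$$0\to H^1(k,S)\to H^1(\mathcal E,S)\to\mathrm{Hom}_k(D,S)\to H^2(k,S),\tag{2}$$
whose last map pushes out the class of $\mathcal E$. The centralizer in $G$ of a subgroup of multiplicative type is smooth, with reductive identity component [CGP, A.8.10, A.8.12].

If $b_0$ is basic, then $\underline{\rm Aut}(b_0)$ descends to an inner form $G_{b_0}$. The *twisting* map $c\mapsto c\times^{G_{b_0}}b_0$ is an equivalence from $G_{b_0}$-torsors to $G$-torsors, and it adds $\nu_{b_0}$ to Newton points.

We use the following known results.

**(R1) The bands** ([Ko14, Ka16, Ka18, D23, D25]; see [KT, §2] for a summary). The group $\mathrm{Hom}_{F_v}(D_v,S)$ consists of the pairs $(\delta,\lambda)\in S_{\mathbb Q}^{\Gamma_v}\times S^\vee$. For $v\mid\infty$ they are subject to $|\Gamma_v|\delta\in X_*(S)$ and $N_v\lambda=0$. Localization identifies $\mathrm{Hom}_F(D,S)$ with the finitely supported families of such pairs satisfying $\sum\mathrm{av}(\delta_v)=0$ and $\sum\lambda_v=0$.

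These descriptions are read off from the character groups. One has $X^*(\mathbb D)=\varinjlim\mathbb Z[V_K]_0$. The group $X^*(P)$ consists of the locally constant maps $\Gamma\to(\mathbb Q/\mathbb Z)[V_F]_0$ whose $v$-component, for $v\mid\infty$, sums to zero on each coset $\sigma\Gamma_v$.

The set $\dot V$ is chosen so that $\bigcup\Gamma_v$ is dense in $\Gamma$. Each $\Gamma_v$ is nowhere dense, so every element of $\mathrm{Gal}(K/F)$ fixes infinitely many $\dot v$.

**(R2) The local classes.** For $S=\mathbb G_m$ over $F_v$, the last map of (2) sends $(\delta,\lambda)$ to the Brauer class with invariant $\delta-\lambda$. This fixes our sign conventions.

**(R3)** The map $\mathrm{Hom}_k(P,S)\to H^2(k,S)$ is surjective for finite $S$ of multiplicative type ([Ka16, Proposition 3.2], [Ka18, §3.3], [D23, §3], [D25, §3]).

As in [Kan, §2.2], surjectivity follows for every algebraic $S$ of multiplicative type. Indeed, choose $m$ so that $mS$ is a torus. The image of a given class in $H^2(k,mS)$ is killed by some $n$, so the class comes from $S[mn]$. Thus every $S$-gerbe receives a morphism from $\mathrm{Kal}_k$. Apply this to the gerbe of lifts to $G_{\rm sc}$ of the $G_{\rm ad}$-torsor of pinnings of $G$. It follows that *every $G$ becomes quasi-split after twisting by a basic $G_{\rm sc}$-torsor*.

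**(R4) Kottwitz's theorems** [Ko14, §1.4 and §§11, 13, 15]. There is a functorial map $\kappa:B(G)\to A(G)$, where locally $A(G)=L/I_vL$. It commutes with localization and is an isomorphism for tori. On basic classes $\mathbf n\kappa=\nu$. For nonarchimedean $k$, it is bijective on basic classes. For $k=F$,
$$B(G)_{\rm bas}\cong A(G)\times_{\prod_{v\mid\infty}A(G_{F_v})}\prod_{v\mid\infty}B(G_{F_v})_{\rm bas}.$$

**(R5)** (Kottwitz, Gille, Raghunathan; see [BGL, Theorem 2.3.1].) Let $G$ be quasi-split over any field $k$. Let $T_0$ be a maximal torus of a Borel $k$-subgroup, with Weyl group $W$. Every $W$-torsor is isomorphic to the *type* $\{g:gT_0g^{-1}=T\}/T_0$ of some maximal $k$-torus $T$.

**(R6)** Given maximal tori of $G_{F_v}$ at finitely many places, there is a maximal $F$-torus that is $G(F_v)$-conjugate to each of them. This is weak approximation on the variety of maximal tori, which is rational [SGA3, XIV.6.1]. Elliptic maximal tori exist at every finite place [DeB, §2.4].

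**(R7)** The first assertion of Theorem C(1) holds for torsors induced from basic $G_{\rm sc}$-torsors on $\mathrm{Kal}_F$. This is [Ta, Proposition 6.1.1] and [D25, Proposition 4.14], combined with Lang's theorem.

By (R1), locally and globally there is an exact sequence
$$0\to A(G)\to A_e(G)\to\mathrm{Hom}_k(P,Z)\to0.\tag{3}$$
Pushforward of places identifies the groups $A(G)$ for different $K$ [Ko14]. By (3), it also identifies the groups $A_e(G)$.

**Lemma 2.1.** *(a) Every element of $A_e(G)$ has a representative supported on $\dot V$.*

*(b) The image of $(l_v):A_e(G)\to\bigoplus_vA_e(G_{F_v})$ is the kernel of the sum map to $\bar L/IL$.*

*Proof.* Part (a) is the argument of [KT, §2.4]. Suppose $u=\sigma\dot v\notin\dot V$, and choose $\dot v'$ fixed by $\sigma$. Subtracting $(\sigma-1)\big((\sigma^{-1}x_u)([\dot v]-[\dot v'])\big)$ removes the term at $u$. The only other terms that change lie in $\dot V$.

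For (b), we have $\sum_v l_v(x)\equiv\sum_u x_u=0$ modulo $IL$. Conversely, suppose $\sum x_v=\sum_i(\sigma_i-1)y_i$ with $y_i\in L$. Subtract $(\sigma_i-1)y_i$ at a place $\dot v_i$ fixed by $\sigma_i$. This makes the sum zero and preserves the local classes. ∎

## 3. Tori

For function fields the next result is [D26, Theorem 3.6], and its nonarchimedean local form is due to Fargues [Far]. We give a uniform proof that allows archimedean places.

**Proposition 3.1.** *For $k$-tori there is a unique natural isomorphism $\kappa:B_e(T)\to A_e(T)$ with $\mathbf n\kappa=\nu$. It extends Kottwitz's map and commutes with localization.*

*Proof.* **Step 1: quasi-trivial tori.** Suppose $Y$ is a permutation module. Then $\nu$ is injective, by (2) and Hilbert 90. The kernel of $\mathbf n$ lies in $A(T)$, so $\mathbf n$ is injective by (R4). We claim that the two maps have the same image.

Let $k=F_v$. Corestriction is injective on local Brauer groups. Hence a class in $H^2(F_v,T)$ vanishes if and only if its image under every $\chi\in X^*(T)^{\Gamma_v}$ vanishes. By (2) and (R2), the image of $\nu$ consists of the pairs with $\chi(\delta)\equiv\chi(\lambda)\pmod{\mathbb Z}$ for all such $\chi$.

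Values of $\mathbf n$ satisfy this condition. Conversely, given such a pair, lift $\lambda$ to $x\in Y_{\mathbb Q}$. Then $\delta-\mathrm{av}_vx$ is integral on the saturated sublattice $X^*(T)^{\Gamma_v}$. So it equals $\mathrm{av}_vy$ for some $y\in Y$, and $(\delta,\lambda)=\mathbf n(x+y)$.

Let $k=F$. By the Hasse principle for Brauer groups, an element of $\mathrm{Hom}_F(D,T)$ lies in the image of $\nu$ if and only if each of its components has the form $\mathbf n(x_v)$. This holds on the image of $\mathbf n$. Conversely, if it holds, take $x_v=0$ for almost all $v$. By (R1), $\sum x_v$ lies in $Y$ and has average zero. Since $Y_\Gamma$ is torsion-free, this sum lies in $IY$. Lemma 2.1(b) proves the claim.

We obtain a natural isomorphism $\theta=\nu^{-1}\mathbf n:A_e(T)\to B_e(T)$ on quasi-trivial tori.

**Step 2: right exactness.** Let $0\to Y''\to Y'\to Y\to0$ be an exact sequence of lattices that stays exact on $\Gamma_v$-invariants for $v\mid\infty$. We claim that
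$$A_e(T'')\to A_e(T')\to A_e(T)\to0\tag{4}$$
is exact. The functor $A$ is right exact. By (3), it suffices to show that $\mathrm{Hom}_k(P,-)$ is exact on this sequence.

For finite $v$, we have $\mathrm{Hom}(P_v,T)=Y_{\mathbb Q}/Y$. For $v\mid\infty$, it equals
$$\big(|\Gamma_v|^{-1}Y^{\Gamma_v}\oplus\ker(N_v|Y_{\mathbb Q})\big)/Y.$$
Both functors are exact on the sequence. Globally, $\mathrm{Hom}_F(P,T)\cong\bigoplus_{v\ne v_0}\mathrm{Hom}(P_v,T)$ for any finite place $v_0$. This proves the claim.

**Step 3: general tori.** Call $T'\to T$ a *cover* if $T'$ is quasi-trivial and $Y'^{U}\to Y^U$ is onto for all subgroups $U\subset\Gamma$. Covers exist: take $Y'=\bigoplus_U\mathbb Z[\mathrm{Gal}(K/k)/U]\otimes Y^U$, where $K$ splits $T$ and $U$ runs over the subgroups of $\mathrm{Gal}(K/k)$. Every map from a quasi-trivial torus to $T$ lifts to any cover.

Take a cover $T'\to T$, and a cover $T_1'$ of its kernel. By (4), $A_e(T)$ is the cokernel of $A_e(T_1')\to A_e(T')$. So $\theta_{T'}$ induces a map $\theta_T:A_e(T)\to B_e(T)$. The lifting property shows that $\theta_T$ is independent of the cover and natural in $T$.

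The maps $A_e(T')\to A_e(T)$ and $A(T')\to A(T)$ are onto. The following assertions therefore reduce to quasi-trivial tori:

- $\nu\theta=\mathbf n$, and $\theta$ is the only natural map with this property;
- $\theta$ commutes with localization;
- $\theta|_{A(T)}$ is inverse to Kottwitz's map.

For quasi-trivial tori they follow from the injectivity of $\nu$. Finally, compare (3) with the exact sequence $0\to B(T)\to B_e(T)\to\mathrm{Hom}_k(P,T)$. This shows that $\theta_T$ is bijective. Put $\kappa=\theta^{-1}$. ∎

## 4. Reduction to tori and basic classes

The next result extends Steinberg's theorem, in the form [BGL, Theorem 2.4.1], and the torus reduction in [HK].

**Proposition 4.1.** *If $G$ is quasi-split over $k$, every toral $G$-torsor $b$ on $\mathcal E$ is induced from a maximal $k$-torus.*

*Proof.* The band acts on $\underline{\rm Aut}(b)$ by conjugation through $\nu_b$. So the centralizer of $\nu_b$ descends to a smooth affine $k$-group $J$. Since $b$ is toral, $J^\circ$ has the same rank as $G$, and its centre contains the image of $\nu_b$. Choose a maximal $k$-torus $S\subset J$. It gives a maximal torus of $\underline{\rm Aut}(b)$ containing that image.

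For a maximal $k$-torus $T\subset G$, the subsheaf $b_T=\{p\in b:i_p(S)=T\}$ is a reduction of $b$ to the normalizer of $T$. The band acts on it through $T$. Hence $b_T/T$ descends to a torsor $w_T$ over $k$, under the Weyl group of $T$.

If $p\in b_T$ and $gT_0g^{-1}=T$, then $pg\in b_{T_0}$. This identifies $w_T$ with the scheme of isomorphisms from the type of $T$ to $w_{T_0}$. By (R5), we may choose $T$ so that $w_T$ has a $k$-point. The preimage of that point in $b_T$ is a reduction of $b$ to $T$. ∎

The proposition applies to all of $B_e(G)$, because the image of $\mathbb D$ is a torus and $Z$ lies in every maximal torus. By a *twisted Levi subgroup* we mean a subgroup that becomes a Levi subgroup over $k^s$. Maximal tori are examples.

**Proposition 4.2.** *There are maps $\kappa_G:B_e(G)\to A_e(G)$ that extend Kottwitz's maps, commute with localization, and lift $b\mapsto\lambda_b$. They have the following properties.*

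*(a) $\mathbf n\kappa(b)=\nu_b$ for basic $b$.*

*(b) $\kappa_G(c\times^{G_{b_0}}b_0)=\kappa_{G_{b_0}}(c)+\kappa_G(b_0)$ for basic $b_0$.*

*(c) Suppose $b\in B_e(G)$ is induced from $c\in B_e(M)$, where $M$ is a twisted Levi subgroup. Then any representative of $\kappa_M(c)$ has coefficients in $\bar Y/Q_M^\vee$, with $\bar Y$ formed for $G$. Its image under $\bar Y/Q_M^\vee\to\bar L$ represents $\kappa_G(b)$.*

*Proof.* We follow Kottwitz's method. First let $G_{\rm der}$ be simply connected, and put $C=G/G_{\rm der}$. Then $A(G)=A(C)$, so (3) gives
$$A_e(G)=A_e(C)\times_{\mathrm{Hom}(P,C)}\mathrm{Hom}(P,Z).$$
Define $\kappa_G(b)=(\kappa_C(b_C),\lambda_b)$, where $b_C$ is the induced $C$-torsor. Every assertion can be checked on these two components, where it follows from Proposition 3.1. For (a), use $Z_{\mathbb Q}=C_{\mathbb Q}$. For (c), use that $M_{\rm der}$ is also simply connected.

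In general, choose a $z$-extension $1\to R\to\tilde G\to G\to1$. Thus $R$ is a central quasi-trivial torus and $\tilde G_{\rm der}=G_{\rm sc}$.

The map $B_e(\tilde G)\to B_e(G)$ is onto. To see this, twist by a basic $G_{\rm sc}$-torsor to make both groups quasi-split. By Proposition 4.1, it then suffices to lift classes along $\tilde T\to T$ for maximal tori. This is possible by (4), since $H^1(\Gamma_v,X_*(R))=0$.

The fibres of $B_e(\tilde G)\to B_e(G)$ are $B_e(R)$-orbits. Acting by $r\in B_e(R)$ adds $\kappa_R(r)$ to $\kappa_{\tilde G}$, and $A_e(R)\to A_e(G)$ is zero. So $\kappa_{\tilde G}$ descends to a map $\kappa_G$. Two $z$-extensions are dominated by their fibre product, so $\kappa_G$ is independent of the choice.

All the assertions now follow by lifting. In (b), $\tilde G_{\tilde b_0}$ is a $z$-extension of $G_{b_0}$. In (c), the preimage of $M$ is a $z$-extension of $M$. To compare with Kottwitz's map, use the surjectivity of $B(\tilde G)\to B(G)$ [Ko14, §1.3]. ∎

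For function fields, the next statement is Dillery's duality theorem. For number fields, it is an explicit counterpart of the results of [Kan].

**Proposition 4.3.** *The map $b\mapsto(\kappa(b),(b_v)_{v\mid\infty})$ is a bijection from the basic classes with Newton point $\mu$ onto $X(G,\mu)$.*

*Proof.* Let $X$ be the set of all $(x,(b_v)_{v\mid\infty})$ with $b_v$ basic and $\kappa(b_v)=l_v(x)$. By Proposition 4.2(a), it suffices to show that $B_e(G)_{\rm bas}\to X$ is bijective. By 4.2(b), we may assume that $G$ is quasi-split.

Both sets map to $\mathrm{Hom}_F(P,Z)$. Fix $\lambda$ in this group. Suppose some basic $b_0$ has $\lambda_{b_0}=\lambda$. Then twisting by $b_0$ identifies our map over $\lambda$ with the bijection (R4) for $G_{b_0}$. It remains to construct such a $b_0$, given an element $(x,(b_v))\in X$ over $\lambda$.

Choose a finite nonempty set $\Sigma$ of finite places that contains every finite $v$ with $\lambda_v\ne0$. By Proposition 4.1 and (R6), there is a maximal $F$-torus $T$, elliptic at $\Sigma$, such that each archimedean $b_v$ comes from some $t_v\in B_e(T_{F_v})$.

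For $v\mid\infty$, let $y_v\in Y_{\mathbb Q}$ represent $\kappa(t_v)$. For $v\in\Sigma$, let $y_v$ be any lift of $\lambda_v$. Put $y_v=0$ at all other places. Then $\sum y_v\in Y$, and we change one $y_v$ with $v\in\Sigma$ to make the sum zero.

The resulting class $t\in B_e(T)$ has $\lambda_t=\lambda$. Each $\mathrm{av}_vy_v$ is central: at $\Sigma$ because $T$ is elliptic, and at infinity because $b_v$ is basic. By (R1), $\nu_t$ is central. Let $b_0$ be the image of $t$. ∎

## 5. Proof of Theorem A

### 5.1. Toral classes

Fix $\nu\in\mathcal N$, and write $H=H_\nu$ and $M=M_\nu$. If $b$ has Newton point conjugate to $\nu$, then
$$b_\nu=\{p\in b:i_p\nu_b=\nu\}\tag{5}$$
is a reduction of $b$ to $H$, as one checks over $\bar F$. The construction $b\mapsto b_\nu$ is an equivalence onto the $H$-torsors on which the band acts by $\nu$. Its inverse is induction.

Since $\nu$ factors through $M$, the quotient $b_\nu/M$ descends to an $H/M$-torsor over $F$. Its $F$-points are exactly the reductions of $b$ to $M$ with Newton point $\nu$. Say that $b$ *belongs to* $\nu$ if such a point exists.

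In that case $\Omega_\nu$ permutes these reductions simply transitively. An element $\omega$ replaces a reduction $c$ by $c\times^MH_\omega$, where $H_\omega$ is the component of $H$ given by $\omega$. Note that $H_\omega$ is an $M$-bitorsor over $F$. By Proposition 4.3, the classes belonging to $\nu$ are therefore parametrized by $X(M,\nu)/\Omega_\nu$. Proposition 4.2(b) shows that the action is affine:
$$\kappa_M(c\times^MH_\omega)=\omega^{-1}\kappa_M(c)+\kappa_M(H_\omega).$$

By Proposition 4.1, each toral $b$ belongs to some $\nu'\in\mathcal N$. Let $\nu\in\mathcal N$ be geometrically conjugate to $\nu'$, and put $\mathcal Q=\{g:g\nu g^{-1}=\nu'\}$. Then $b_\nu=b_{\nu'}\times^{H_{\nu'}}\mathcal Q$. Since $b_{\nu'}/M_{\nu'}$ is trivial, $b_\nu/M\cong\mathcal Q/M$. This has an $F$-point exactly when $\nu$ and $\nu'$ are stably conjugate. So each toral class belongs to exactly one stable class, which proves (1).

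### 5.2. The index set

By (R5), every cocycle $w\in Z^1(\Gamma,W)$ gives a maximal torus isomorphic to the twist ${}_wT_0$. So the stable classes in $\mathcal N$ are represented by the pairs $(w,\nu)$ with $\nu\in\mathrm{Hom}_F(D,{}_wT_0)$. By (R1), such a $\nu$ is an explicit family $(\delta_v,\lambda_v)$. The roots of $M_\nu$ are the roots all of whose Galois conjugates kill every $\delta_v$ and every $\lambda_v$.

Two pairs $(w,\nu)$ and $(w',\nu')$ give the same stable class exactly when some $n\in W$ satisfies
$$\nu'=n\nu,\qquad n^{-1}w'_\sigma\,\sigma(n)\,w_\sigma^{-1}\in W(M_\nu)\quad\text{for all }\sigma\in\Gamma.$$
Indeed, a stable conjugation $h$ can be modified by $M_\nu(F^s)$ so that it matches the two tori $gT_0g^{-1}$ and $g'T_0g'^{-1}$. It then has the form $h=g'\dot ng^{-1}$, with $\dot n$ lifting some $n\in W$. The second condition says that $h^{-1}\sigma(h)\in M_\nu$.

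### 5.3. Connected centralizers

If $\nu|_P$ is central, then $H_\nu$ is the centralizer of a torus. It is therefore a twisted Levi subgroup, and in particular connected. So $\Omega_\nu=1$, and stable conjugacy is geometric conjugacy. This proves the first assertion of (2).

For the second, work over $\bar F$. The standard representation of each factor of $G_{\rm der}$ extends to $G$, because its character on $G_{\rm der}\cap Z^\circ$ extends to $Z^\circ$. This gives a map
$$G\to G'=\prod\mathrm{GL}(V_i)\times\prod\mathrm{GSp}(V_j)$$
that induces isomorphisms on derived groups and on adjoint groups.

Decompose each representation into weight spaces for $\nu$. In the symplectic case, the form pairs the weight $\chi$ with the weight $m-\chi$, where $m$ is the similitude character. So there is a symplectic basis of weight vectors. Hence $\nu$ factors through a maximal torus of $G'$, and therefore through one of $G$.

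The centralizer of $\nu$ in $G_{\rm der}$ is a product of groups of the forms $\mathrm S(\prod\mathrm{GL})$, $\mathrm{GL}$ and $\mathrm{Sp}$. It is connected. Since $G=Z^\circ G_{\rm der}$, the group $Z_G(\nu)$ is connected too. This proves (2).

### 5.4. Arbitrary Newton points

The class $\nu$ factors through an algebraic $F$-quotient $D'$ of $D$. Let $\mathcal E'$ be the corresponding quotient gerbe. The scheme $\underline{\rm Hom}(D',G)$ is smooth and its $G$-orbits are open [SGA3, XI, §§4–5]. So $\nu$ defines an orbit $O$ over $F$.

For an $F$-scheme $U$, let $\mathcal H(U)$ be the groupoid of $G$-torsors $b$ on $\mathcal E'_U$ for which $p\mapsto i_p\nu_b$ takes values in $O$. We must classify the objects of $\mathcal H(F)$. After a finite extension of $F$, the gerbe $\mathcal E'$ is neutral and $O$ has a point. Then $\mathcal H$ becomes $[O/G]=BH$. Thus $\mathcal H$ is a gerbe.

Rigidify $\mathcal H$ along the identity components of its automorphism groups [AOV, Appendix A]. The result is a finite étale gerbe. It corresponds to an extension
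$$1\to\pi_0(H)\to\Delta_\nu\to\Gamma\to1 .$$
Its $F$-points are the continuous splittings $\tau$, and isomorphisms between them are conjugations by $\pi_0(H)$.

The fibre $\mathcal H_\tau$ of $\mathcal H$ over $\tau$ is a gerbe locally isomorphic to $BH^\circ$. The isomorphism classes in $\mathcal H(F)$ lying over the class of $\tau$ are the $\Omega_\tau$-orbits of isomorphism classes in $\mathcal H_\tau(F)$.

Let $\mathcal Z$ be the stack of objects $e$ of $\mathcal H_\tau$ equipped with a pinning of $\underline{\rm Aut}(e)$. Pinnings form a torsor under the adjoint group. Hence $\mathcal Z$ is a gerbe, and its automorphism groups are the centres of the groups $\underline{\rm Aut}(e)$. These centres act trivially on $\underline{\rm Aut}(e)$. So the groups $\underline{\rm Aut}(e)$ descend to a pinned, hence quasi-split, $F$-group $M_\tau$, and $\mathcal Z$ is banded by $Z(M_\tau)$.

By (R3), there is a morphism $\mathcal E\to\mathcal Z$. Write its map on bands as $-\mu_\tau$. It gives an object $e\in\mathcal H_\tau(\mathcal E)$ with automorphism group $M_\tau$. The functor
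$$e'\mapsto\underline{\rm Isom}(e,e')$$
is an equivalence from $\mathcal H_\tau(\mathcal E)$ to the $M_\tau$-torsors on $\mathcal E$. The object $e'$ descends to $F$ exactly when the band acts trivially on it. This happens exactly when the torsor has Newton point $\mu_\tau$. Proposition 4.3 now identifies the isomorphism classes in $\mathcal H_\tau(F)$ with $X(M_\tau,\mu_\tau)$.

Finally, for $\omega\in\Omega_\tau$ we have
$$\underline{\rm Isom}(e,\omega e')=\underline{\rm Isom}(\omega e,\omega e')\times^{M_\tau}\underline{\rm Isom}(e,\omega e).$$
The last factor is basic and does not depend on $e'$. By Proposition 4.2(b), the action is affine. This proves (3). ∎

## 6. Proof of Theorem B

We begin with an elementary counterexample to the assertion in [HK] (Theorem 1.3(1) of the arXiv version). It is independent of the rest of this paper.

**Example 6.1.** Let $F=\mathbb F_q(t)$ and $\breve F=\overline{\mathbb F}_q(t)$, with Frobenius $\varphi$ acting on constants. In [HK], $B(\mathrm{SL}_2)$ is the set of $\varphi$-conjugacy classes in $\mathrm{SL}_2(\breve F)$. Choose $\alpha\in\mathbb F_{q^2}\setminus\mathbb F_q$, and put $f=t-\alpha$ and $e=f/\varphi(f)$. For $c\in F^\times$ let
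$$b_c=\begin{pmatrix}0&cf\\-(cf)^{-1}&0\end{pmatrix}.$$
The product $b_c\varphi(b_c)=-\mathrm{diag}(e,e^{-1})$ is independent of $c$, so all the $b_c$ have the same Newton point. Their Kottwitz invariants vanish, because $\pi_1(\mathrm{SL}_2)=0$.

Suppose $b_{c'}=gb_c\varphi(g)^{-1}$. Then the diagonal entries of $g$ are fixed by $\varphi^2$, and the off-diagonal entries satisfy $\varphi^2(h)=e^{\pm2}h$. Taking valuations at $t=\alpha$ shows that the off-diagonal entries vanish. So $g=\mathrm{diag}(a,a^{-1})$ with $a\in\mathbb F_{q^2}(t)^\times$, and $c'/c=a\varphi(a)$. Such norms have even valuation at every place of even degree. Hence the $b_c$ represent infinitely many classes.

*Proof of B(1).* Suppose first that $G$ is quasi-split. The conditions are necessary by Propositions 4.1, 3.1 and 4.2 and Lemma 2.1(b).

Conversely, let $(b_v)$ satisfy them. Let $\Sigma$ be a finite set containing the archimedean places and those with $b_v$ nontrivial. Pick a finite place $v_0\notin\Sigma$. By Proposition 4.1 and (R6), there is a maximal torus $T$, elliptic at $v_0$, such that $b_v$ comes from some $t_v\in B_e(T_{F_v})$ for each $v\in\Sigma$.

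Let $y_v\in\bar Y$ represent $\kappa(t_v)$. By hypothesis and Proposition 4.2(c), we have $\sum_{\Sigma}y_v\in q+IY$ for some $q\in Q^\vee$. Put $y_{v_0}=-q$, and $y_v=0$ at all remaining places. Lemma 2.1(b) gives $t\in B_e(T)$ with these local invariants. Its image lies in $B_e(G)$ and localizes to $b_v$ for all $v\ne v_0$. At $v_0$ it has trivial Newton point and trivial Kottwitz invariant, so it is trivial by (R4).

A general group is the twist of a quasi-split group by a basic torsor. That torsor satisfies the two necessary conditions. So Proposition 4.2(b) transfers the result. ∎

*Proof of B(2).* We first find a Weyl group element $w$ and $q\in Q^\vee$ such that
$$\sum_{i=1}^{\mathrm{ord}(w)}w^iq=0,\qquad q\notin(w-1)Y.\tag{6}$$

Suppose $Z$ is not a torus. Then $Y$ does not surject onto the coweight lattice $\Lambda$. Let $w=s_1\cdots s_r$ be a Coxeter element. The formula $(1-w)\varpi_i^\vee=s_1\cdots s_{i-1}\alpha_i^\vee$ shows that $1-w$ maps $\Lambda$ isomorphically onto $Q^\vee$. So $w$ has no nonzero fixed vector in $Q^\vee$, and $(w-1)Y\ne Q^\vee$. This gives (6).

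Suppose instead that some component is not of type $A$. Its diagram contains a subdiagram of type $B_2$, $G_2$ or $D_4$. Let $w$ be the longest element of that subsystem, which acts on the subsystem as $-1$. Choose a root $\alpha$ and a coroot $q$ of the subsystem with $\alpha(q)=-1$. Since $\alpha((w-1)y)=-2\alpha(y)$ is even for all $y\in Y$, (6) holds.

Apply (R5) at a finite place where $G$ splits, to the unramified cocycle sending Frobenius to $w$. Then apply (R6). We obtain a maximal $F$-torus $T$, with splitting field $K$, and an element $\sigma\in\mathrm{Gal}(K/F)$ acting on $Y$ as $w$.

By Chebotarev's theorem, there are finite places $u',u'',u_0,u_1,\ldots$ of $K$, lying over distinct places of $F$, with the following decomposition groups. Those of $u'$ and $u''$ are trivial, and that of each $u_i$ is $\langle\sigma\rangle$. Choose a regular cocharacter $y\in Y$. For $i\ge1$ define $t_i\in B(T)$ by
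$$\kappa(t_i)=y[u']-y[u'']+q[u_i]-q[u_0].$$

By (6), the $t_i$ have a common Newton point $\nu$, and their localizations in $T$ distinguish them. Since $y$ is regular, $Z_G(\nu)=T$. The equivalence (5) does not require $G$ to be quasi-split. It shows that the images $b_i\in B(G)$ of the $t_i$ are distinct.

The $b_i$ have the same Kottwitz invariant, since $q\in Q^\vee$. Below $u'$ and $u''$, the localizations of the $t_i$ already agree. Below any $u_j$, each $b_i$ has trivial local invariants, so it is trivial by (R4). At all other places the $t_i$ are trivial. ∎

*Proof of B(3).* The conditions are necessary by (2). Assume that they hold, and take two classes with the same $(\nu,\kappa)$. By Theorem A(2), they correspond to elements $x,x'\in A_e(M)$, where $M=M_\nu$. The difference $x-x'$ lies in $A(M)_{\rm tors}$, and it maps to zero in $A(G)$ by Proposition 4.2(c).

View $A$ as a functor of the Galois module. It is right exact, and it is exact after tensoring with $\mathbb Q$. Apply it to
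$$0\to Q^\vee/Q_M^\vee\to L_M\to L\to0 .$$
We see that $x-x'$ comes from a torsion element of $A(Q^\vee/Q_M^\vee)$.

Since $Z$ is a split torus, the map $G_{\rm sc}=\prod\mathrm{SL}_{n_i}\to G$ extends to $\prod\mathrm{GL}_{n_i}\to G$, with the centre mapping into $Z$. Let $M'\subset\prod\mathrm{GL}_{n_i}$ be the twisted Levi subgroup corresponding to $M$. Then $Q^\vee/Q_M^\vee\to L_M$ factors through $L_{M'}$. This is a permutation module, with basis indexed by the blocks of $M'$. By Step 1 of Proposition 3.1, $A(L_{M'})$ is torsion-free. Hence $x=x'$. ∎

Compare the classification of toric-friendly groups by Borovoi and Reichstein [BR], which concerns the kernels of the maps $H^1(k,T)\to H^1(k,G)$.

## 7. Proof of Theorem C

**Lemma 7.1.** *Let $G$ be quasi-split. Every basic $G$-torsor $b$ on $\mathcal E$ is isomorphic to $b_{\rm sc}z$. Here $b_{\rm sc}$ is induced from a basic $G_{\rm sc}$-torsor on $\mathrm{Kal}_F$, and $z$ is a $Z^\circ$-torsor on $\mathcal E$.*

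*Proof.* By Proposition 4.1, $b$ comes from some $t\in B_e(T)$. Represent $\kappa(t)$ by a family $(y_v)$ supported on $\dot V$. Since $\lambda_b$ is central, each $y_v$ lies in $\bar Y=\Lambda\oplus Z_{\mathbb Q}$. Write $y_v=y'_v+y''_v$ accordingly. Since $\delta_b$ is central, $\mathrm{av}_vy'_v=0$ for every $v$.

For $v\mid\infty$, it follows that $N_vy'_v=0$ and
$$N_vy''_v=N_vy_v\in Y\cap Z_{\mathbb Q}=X_*(Z^\circ).$$
So $(y'_v)$ and $(y''_v)$ define classes $t'\in B_e(T_{\rm sc})$ and $z\in B_e(Z^\circ)$. By naturality, their product in $B_e(T)$ is $t$. The class $t'$ has trivial $\delta$ and central $\lambda$, so it induces the required $b_{\rm sc}$. ∎

*Proof of C(1).* Write $b=b_{\rm sc}z$, so that $G_b=G_{b_{\rm sc}}$. By Proposition 3.1, $z_v$ is trivial for almost all $v$. A trivialization of $z_v$ gives an isomorphism $b_v\cong b_{{\rm sc},v}$ that induces the identity on this inner form. Now apply (R7).

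The same isomorphisms show that, for almost all $v$, the member of the local packet with trivial $\rho_v$ is the same for $b$ and for $b_{\rm sc}$. So the two global packets coincide. Conjecture 5.3 of [D26] asserts that the packet for $b$ consists of irreducible, admissible, tempered representations. For $b_{\rm sc}$ this is [D26, Lemma 5.2]. ∎

*Proof of C(2).* First fix the representative $(x_v)$. Let $\tilde S$ be the group of pairs $(g,(y_v))\in\widehat G^+\times\prod_v\widehat Z^+$ such that $g$ maps into $S_\phi^{\rm ad}$ and $gy_v\in S_v^+$ for all $v$. By local triviality of the cocycles $a_g$, the map $\tilde S\to S^{\rm ad}_\phi$ is onto. The formula
$$R(g,(y_v))=\prod_vx_v(y_v)^{-1}\cdot\bigotimes_v\rho_v(gy_v)$$
defines a finite-dimensional representation of $\tilde S$, whose trace is (1).

If $(g,(y_v))$ maps to $1$, then $g\in\widehat Z^+$. Since $x_v$ represents $\kappa(b_v)$, the operator $R(g,(y_v))$ is the scalar
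$$\prod_vx_v(y_v)^{-1}x_v(gy_v)=\Big(\sum_vx_v\Big)(g)=1 .$$
So $R$ descends to $S^{\rm ad}_\phi$. This proves independence of $g$ and $(y_v)$.

The connected centralizer of $\phi$ in $\widehat G_{\rm sc}$ surjects onto $(S^{\rm ad}_\phi)^\circ$, because the two groups have the same Lie algebra. For $g$ in this connected centralizer, take all $y_v=1$. Then $\rho_v(g)=1$ for every $v$. Thus $R$ descends to $\mathcal S_\phi$.

It remains to prove independence of $(x_v)$. Fix $(g,(y_v))$, and use bars for images in $\widehat G$. Enlarge $K$ so that $a=a_{\bar g}$ factors through $\mathrm{Gal}(K/F)$. The condition $gy_v\in S_v^+$ says that $a(\sigma)\sigma(\bar y_v)=\bar y_v$ for $\sigma\in\Gamma_v$. So
$$\eta_{\sigma\dot v}=a(\sigma)\,\sigma(\bar y_v)$$
is a well-defined element of $Z(\widehat G)$ for every place $\sigma\dot v$ of $K$. The cocycle relation gives $\eta_{\sigma u}=a(\sigma)\sigma(\eta_u)$ for all $\sigma$ and all $u\in V_K$.

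For $m\in L[V_K]_0$, put $\eta(m)=\prod_um_u(\eta_u)$, using $L=X^*(Z(\widehat G))$. Then
$$\eta(\sigma m)=\prod_u(\sigma m_u)(\eta_{\sigma u})=\Big(\sigma\sum_um_u\Big)\big(a(\sigma)\big)\cdot\eta(m)=\eta(m).$$
So $\eta$ is trivial on $I\cdot L[V_K]_0$. Two representatives $x,x'$ of $\kappa(b)$ supported on $\dot V$ differ by an element of this subgroup. Hence $\prod_v(x_v-x'_v)(y_v)=\eta(x-x')=1$. ∎

*Proof of C(3).* Suppose $b$ is induced from a basic $G_{\rm sc}$-torsor. Let $\lambda_v\in\Lambda/Q^\vee=X^*(Z(\widehat G_{\rm sc}))$ be the local components of its restriction to $P$. By Propositions 4.1, 4.2(c) and 3.1, we may take $x_v=\lambda_v$.

Take $g\in\widehat G_{\rm sc}$, and let $y'_v$ be the component of $y_v$ in $Z(\widehat G_{\rm sc})$. Then $x_v(y_v)=\lambda_v(y_v')$. This is the local Tate–Nakayama pairing of the $G_{\rm sc}$-torsor with $y'_v$. So (1) is the formula of [D26, Proposition 5.5], which is that of [Ka18, §4.5] and [D25].

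The decomposition $b\cong b_{\rm sc}z$ is Lemma 7.1.

Finally, let $z\in B_e(Z^\circ)$, and represent $\kappa(z)$ by a family $(\zeta_v)$ supported on $\dot V$. Each $\zeta_v$ lies in $Z_{\mathbb Q}=X^*(\widehat G^+)$. Its restriction to $S_v^+$ depends only on $\kappa(z_v)$, because the image of $S_v^+$ in $\widehat G/\widehat G_{\rm der}$ is fixed by $\Gamma_v$. This restriction is the character denoted $\kappa(z_v)$ in the theorem.

By the same three propositions, $(x_v+\zeta_v)$ represents $\kappa(bz)$. Passing from $(b,\rho)$ to $(bz,(\rho_v\otimes\kappa(z_v)))$ therefore multiplies (1) by
$$\prod_v\zeta_v(y_v)^{-1}\zeta_v(gy_v)=\Big(\sum_v\zeta_v\Big)(g)=1 .\qquad∎$$

## References

[AOV] D. Abramovich, M. Olsson, A. Vistoli, *Tame stacks in positive characteristic*, Ann. Inst. Fourier 58 (2008).

[BGL] C. Beli, P. Gille, T.-Y. Lee, *On maximal tori of algebraic groups of type $G_2$*, Pacific J. Math. 279 (2015). Numbering as in arXiv:1411.6808.

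[BMD] A. Bertoloni Meli, P. Dillery, *A Tannakian description of the local Kaletha gerbe*, arXiv:2601.07042.

[BR] M. Borovoi, Z. Reichstein, *Toric-friendly groups*, Algebra Number Theory 5 (2011).

[CGP] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive groups*, 2nd ed., Cambridge, 2015.

[DeB] S. DeBacker, *Parameterizing conjugacy classes of maximal unramified tori via Bruhat–Tits theory*, Michigan Math. J. 54 (2006).

[D23] P. Dillery, *Rigid inner forms over local function fields*, Adv. Math. 430 (2023).

[D25] P. Dillery, *Rigid inner forms over global function fields*, J. Inst. Math. Jussieu 24 (2025).

[D26] P. Dillery, *Moduli of $G$-bundles on rigid gerbes over affine curves*, arXiv:2602.19382.

[DS] P. Dillery, D. Schwein, *Non-basic rigid packets for discrete $L$-parameters*, arXiv:2408.13908.

[Far] L. Fargues, *Sur la gerbe de Kaletha, la courbe et l'ensemble de Kottwitz*, preprint, 2022.

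[HK] P. Hamacher, W. Kim, *On $G$-isoshtukas over function fields*, Selecta Math. 27 (2021); arXiv:2003.07389.

[Ka16] T. Kaletha, *Rigid inner forms of real and $p$-adic groups*, Ann. of Math. 184 (2016).

[Ka18] T. Kaletha, *Global rigid inner forms and multiplicities of discrete automorphic representations*, Invent. Math. 213 (2018).

[Kan] T. Kang, *Central algebraic cohomology of Galois gerbes and its abelianization*, arXiv:2610.01159.

[Ko84] R. Kottwitz, *Stable trace formula: cuspidal tempered terms*, Duke Math. J. 51 (1984).

[Ko14] R. Kottwitz, *$B(G)$ for all local and global fields*, arXiv:1401.5728.

[KT] T. Kaletha, O. Taïbi, *Global rigid inner forms vs isocrystals*, Doc. Math. 28 (2023).

[SGA3] M. Demazure, A. Grothendieck, *Schémas en groupes II*, Lecture Notes in Math. 152.

[Ta] O. Taïbi, *Akizuki–Witt maps and Kaletha's global rigid inner forms*, Algebra Number Theory 12 (2018).
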